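\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FI}[2]{(#1\,\|\,#2)_F}
\newcommand{\fd}[2]{(#1\,\|\,#2)_f}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\inc}{\operatorname{\mathsf{inc}}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bv}{{\bf v}}

\begin{document}

\title{F-invariant and exchangeability in cluster algebras}
\author{Claude}
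\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}

\begin{abstract}
Cao proved that two cluster monomials of a skew-symmetrizable cluster algebra lie in one cluster exactly when their $F$-invariant vanishes. We show that this is the first case of a rigidity theorem: the $F$-invariant has a natural lower bound, and the bound is attained if and only if the two monomials are related by a set of commuting mutations.

We deduce that (i) two cluster variables are exchangeable if and only if both of their $f$-compatibility degrees equal $1$, which is the exchangeability conjecture of Fu and Gyoda; (ii) exchange pairs are detected by the Poisson bracket; and (iii) the mutation distance between two cluster variables equals the product of the two degrees whenever this product is at most $2$. In skew-symmetric type, no degree greater than $1$ bounds the distance.

The main tool is a sharp inequality, valid for all values of the $F$-invariant, between the two extremal parts of a cluster monomial. No categorification is used.
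\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
The generators of a cluster algebra \cite{FZ02}, its cluster variables, are arranged in clusters, and a mutation passes from one cluster to the next by replacing a single variable. Two cluster variables are {\em compatible} if some cluster contains both, and {\em exchangeable} if some mutation replaces one by the other. Both definitions refer to all seeds, of which there are usually infinitely many. One therefore looks for numerical criteria that can be checked in a single seed.

\subsubsection*{Compatibility degrees}
In finite type, the compatibility degree of almost positive roots answers both questions. Compatible pairs have degree $0$, and exchangeable pairs are those of degree $1$ in both orders \cite{CFZ02,FZ03}. For an arbitrary skew-symmetrizable cluster algebra, Cao and Li \cite{CL20} characterized compatibility by denominator vectors. Fu and Gyoda \cite{FG24} observed that denominator vectors do not characterize exchangeability, and introduced the $f$-compatibility degree $\fd{x}{z}$ instead. They proved that it vanishes exactly on compatible pairs, and that exchangeable pairs satisfy
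\[\fd{x}{z}=\fd{z}{x}=1.\]
Their {\em exchangeability conjecture} \cite[Conjecture 4.23]{FG24} asserts the converse. They verified it in rank $2$, for acyclic skew-symmetric cluster algebras, and for cluster algebras from weighted projective lines and from marked surfaces.

\subsubsection*{$F$-invariant}
Cao \cite{Cao23} attached to two cluster monomials $u,u'$ a symmetric, mutation-invariant integer $\FI{u}{u'}\geq 0$, computed from $g$-vectors and $F$-polynomials in any seed. It depends on a skew-symmetrizer $S=diag(s_1,\ldots,s_n)$. Each cluster variable $x=x_{i;t}$ has a well-defined {\em weight} $s_x=s_i$, and $\FI{x}{z}=s_x\fd{x}{z}$. The central result \cite[Theorem 4.19]{Cao23} is
\begin{equation}\label{eqn:cao}
\FI{u}{u'}=0\quad\Longleftrightarrow\quad uu'\text{ is a cluster monomial}.
\end{equation}
Cao also showed that log-canonical cluster variables are compatible. For later work on Newton polytopes and on partial $F$-invariants, see \cite{Cao26,CFM26}.

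\subsubsection*{Exchange pairs in categorifications}
Buan, Marsh, Reineke, Reiten and Todorov \cite[Theorem 7.5]{BMRRT06} characterized exchange pairs in cluster categories by one-dimensional extension spaces, and Fu and Gyoda \cite{FG24} proved a version for $2$-Calabi--Yau categories. Recently, Sakamoto \cite{Sak26} proved that two real prime modules over a quantum affine algebra or a symmetric quiver Hecke algebra, in the categories considered there, form an exchange pair exactly when their $\mathfrak d$-invariant is $1$. To apply results of this kind to a cluster algebra, one needs a categorification, and one needs the cluster produced in the category to be reachable from the initial one. We know of no earlier proof of the conjecture in general, even in skew-symmetric type.

\subsection{Results (I): Commuting mutations and exchangeability}
We work in a $\mathsf\Lambda$-cluster algebra, that is, a cluster algebra with a compatible Poisson structure. All statements that involve only clusters, mutations and the $F$-invariant then hold for every skew-symmetrizable cluster algebra, with arbitrary coefficients (Remark \ref{rmk:coef}).

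Let $\supp(u)$ be the set of unfrozen factors of a cluster monomial $u$. Put
\[\inc(u,u')=\{x\in\supp(u)\mid \FI{x}{u'}\neq0\},\qquad
\omega(u,u')=\frac12\Big(\sum_{x\in\inc(u,u')}s_x+\sum_{z\in\inc(u',u)}s_z\Big).\]
The {\em mutation distance} $d(u,u')$ is the least number of mutations leading from a seed in which $u$ is a monomial to a seed in which $u'$ is a monomial. For Grassmannians, a distance of this kind was studied in \cite{FaG18}. We write $x'_{k;t}$ for the variable that replaces $x_{k;t}$ under the mutation in direction $k$.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Any two cluster monomials satisfy $\FI{u}{u'}\geq\omega(u,u')$. Equality holds if and only if there are a seed $t$ and a set $K$ of directions, with $b_{kl;t}=0$ for all $k,l\in K$, such that
\[u=u_0\prod_{k\in K}x_{k;t},\qquad u'=u_0'\prod_{k\in K}x'_{k;t},\]
where $u_0,u_0'$ are cluster monomials in the variables $x_{j;t}$, $j\notin K$. In this case $d(u,u')=|K|$, and $uu'$ is a sum of $2^{|K|}$ distinct cluster monomials in one cluster.
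\end{theorem}

The inequality is easy, and the content of the theorem is the case of equality. The case $K=\emptyset$ is \eqref{eqn:cao}, which we use in the proof. The case $|K|=1$ settles the exchangeability conjecture.

\begin{theorem}[Theorem \ref{thm:exchange}]\label{intro:exchange}
For two cluster variables $x,z$, the following are equivalent.
\begin{itemize}
\item[(a)] $x$ and $z$ are exchangeable.
\item[(b)] $\FI{x}{z}=s_x=s_z$, that is, $\fd{x}{z}=\fd{z}{x}=1$.
\item[(c)] $xz$ is a sum of two cluster monomials in one cluster.
\item[(d)] $x$ and $z$ are not log-canonical, but for some $c\in\mathbb Q$ the element $\{x,z\}-cxz$ is log-canonical with both of them.
\end{itemize}
\end{theorem}

\subsection{Results (II): Mutation distance}
For cluster variables $x,z$, set
\[N(x,z)=\fd{x}{z}\,\fd{z}{x}=\FI{x}{z}^2/(s_xs_z).\]

\begin{theorem}[Theorem \ref{thm:distance}, Proposition \ref{pro:unbounded}]
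The following statements hold.
\begin{itemize}
\item[(i)] If $N(x,z)\leq2$, then $d(x,z)=N(x,z)$. This equality fails in general for each larger value of $N$.
\item[(ii)] For every $r\geq2$, there are pairs of cluster variables in skew-symmetric cluster algebras with $\fd{x}{z}=r$ and $d(x,z)$ arbitrarily large.
\end{itemize}
\end{theorem}

Thus in skew-symmetric type, with $S=I_n$, the values $0$ and $1$ of the $F$-invariant determine the distance between two cluster variables, and no other value even bounds it.

\subsection{Results (III): Extremal parts and the reduction inequality}
Let $U$ be a subset of a cluster. It defines a Hamiltonian derivation, and a cluster monomial $v$ is a sum of eigenvectors of this derivation. We show that the lowest and the highest of them are again cluster monomials $\bar v_-$ and $\bar v_+$, up to Laurent monomials in $U$ and the frozen variables.

\begin{theorem}[Theorem \ref{thm:reduction}]
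Let $a_z$ be the exponent of $z$ in $v$, and let $V$ be the set of $z\in\supp(v)$ that are incompatible with some element of $U$. Then
\[\FI{\bar v_-}{\bar v_+}\ \leq\ \sum_{x\in U}\frac{\FI{x}{v}^2}{s_x}-\sum_{z\in V}s_za_z^2 .\]
\end{theorem}

In the equality case of Theorem \ref{intro:main} the right-hand side is zero. Hence $\bar v_-$ and $\bar v_+$ lie in a common cluster with $U$, and this is the cluster we are looking for.

The plan is modelled on the categorical argument of \cite{BMRRT06,FG24}, with $\bar v_\pm$ in the role of the middle terms of the two exchange triangles. Reachability comes from the enough $g$-pairs property of Cao and Li \cite{CL20}, a form of Bongartz completion (see also \cite{CGY23}). Restrictions of $F$-polynomials to faces of their Newton polytopes were studied by Fei \cite{Fei23} in terms of representations.

\subsection{Conclusion and future work}
Theorem \ref{intro:main} extends the vanishing criterion \eqref{eqn:cao} to all pairs whose $F$-invariant is as small as their incompatible factors allow. Our method needs both arguments to be cluster monomials, so it does not treat the more general good elements of \cite{Cao23}. We also leave open whether $d(x,z)$ is bounded in terms of $c$ when $\fd{x}{z}=1$ and $\fd{z}{x}=c\geq3$.

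\subsection{Organization}
Section \ref{sec:prelim} states the known results that we use. Section \ref{sec:F} proves some elementary facts on $F$-polynomials. The reduction inequality is proved in Section \ref{sec:reduction}, and Theorems \ref{intro:main} and \ref{intro:exchange} in Section \ref{sec:main}. Section \ref{sec:distance} treats the mutation distance.

\section{Preliminaries on cluster algebras}\label{sec:prelim}

\subsection{$\mathsf\Lambda$-cluster algebras}
We follow the conventions of \cite{Cao23}. Fix $m\geq n>0$, and write $[1,n]=\{1,\ldots,n\}$ and $[a]_+=\max\{a,0\}$. Let $\mathbb T_n$ be the $n$-regular tree with edges labeled by $[1,n]$.

A {\em $\mathsf\Lambda$-cluster algebra} is given by seeds $(\bx_t,\widetilde B_t,\Lambda_t)$, $t\in\mathbb T_n$, related by mutations along the edges \cite{FZ02,BZ05}. Here $\bx_t=(x_{1;t},\ldots,x_{m;t})$ freely generates the ambient field $\mathbb F$ over $\mathbb Q$, the integer matrix $\widetilde B_t=(b_{ij;t})$ has size $m\times n$, and $\Lambda_t=(\lambda_{ij;t})$ is a skew-symmetric integer matrix with
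\[\widetilde B_t^T\Lambda_t=(S\mid{\bf 0}),\qquad S=diag(s_1,\ldots,s_n),\quad s_i>0.\]
It follows that the columns of $\widetilde B_t$ are linearly independent and that $s_ib_{ij;t}=-s_jb_{ji;t}$ for $i,j\in[1,n]$. The mutation in direction $k$ replaces $x_{k;t}$ by
\begin{equation}\label{eqn:exchange}
x'_{k;t}=x_{k;t}^{-1}\Big(\prod_{j=1}^mx_{j;t}^{[b_{jk;t}]_+}+\prod_{j=1}^mx_{j;t}^{[-b_{jk;t}]_+}\Big).
\end{equation}
The last $m-n$ variables are {\em frozen}. A {\em cluster variable} always means an unfrozen one, and $[\bx_t]=\{x_{1;t},\ldots,x_{n;t}\}$. A {\em cluster monomial in $\bx_t$} is a Laurent monomial $\bx_t^{\bf a}$ with $a_1,\ldots,a_n\geq0$.

The elements $\hat y_{j;t}=\prod_{i=1}^mx_{i;t}^{b_{ij;t}}$, $j\in[1,n]$, are algebraically independent. The field $\mathbb F$ has a Poisson bracket with $\{x_{i;t},x_{j;t}\}=\lambda_{ij;t}x_{i;t}x_{j;t}$ for every $t$ \cite{GSV03,BZ05}. Consequently,
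\begin{equation}\label{eqn:poisson}
\{\hat y_{j;t},x_{i;t}\}=\delta_{ij}s_i\,\hat y_{j;t}x_{i;t}\qquad(i,j\in[1,n]).
\end{equation}
Two elements $p,q\in\mathbb F$ are {\em log-canonical} if $\{p,q\}\in\mathbb Q\,pq$.

\subsection{Canonical expressions and $F$-invariant}

\begin{theorem}[{\cite{FZ07,GHKK18}; see \cite[Proposition 3.7, Lemma 4.1]{Cao23}}]\label{thm:canonical}
For each cluster monomial $u$ and each vertex $t$, there is a unique expression
\[u=\bx_t^{\bg_u^t}F_u^t(\widehat\by_t),\]
where $\bg_u^t=(g_{i;u}^t)\in\mathbb Z^m$ and $F_u^t\in\mathbb Z_{\geq0}[y_1,\ldots,y_n]$ has constant term $1$. Moreover, the following statements hold.
\begin{itemize}
\item[(i)] Let $f_{i;u}^t$ be the degree of $F_u^t$ in $y_i$, and $\bff_u^t=(f_{i;u}^t)\in\mathbb Z^n$. Then $\by^{\bff_u^t}$ occurs in $F_u^t$ with coefficient $1$.
\item[(ii)] Let $t,t'$ be joined by an edge labeled $k$. Put $\bg=\bg_u^t$ and $\bg'=\bg_u^{t'}$, and let $\varepsilon=1$ if $g_k\leq0$ and $\varepsilon=-1$ otherwise. Then $g_k'=-g_k$, and $g_j'=g_j+[-\varepsilon b_{jk;t}]_+g_k$ for $j\neq k$.
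\end{itemize}
\end{theorem}

We put $\bh_u^t=(S\mid{\bf0})\bg_u^t\in\mathbb Z^n$, so its $i$th component is $s_ig_{i;u}^t$. For a non-zero polynomial $F$ and ${\bf r}\in\mathbb Z^n$, let $F[{\bf r}]$ be the maximum of $\bv^T{\bf r}$ over the monomials $\by^\bv$ of $F$. The {\em $F$-invariant} of two cluster monomials is
\begin{equation}\label{eqn:F}
\FI{u}{u'}=F_u^t[\bh_{u'}^t]+F_{u'}^t[\bh_u^t].
\end{equation}
Both summands are non-negative, because of the constant terms.

\begin{theorem}[{\cite[Theorems 4.10, 4.19, Propositions 4.13, 4.16, Lemma 4.18]{Cao23}}]\label{thm:cao}
Let $u,u'$ be cluster monomials.
\begin{itemize}
\item[(i)] The number \eqref{eqn:F} does not depend on $t$.
\item[(ii)] If $u=\bx_t^{\bf a}$, then $\FI{u}{u'}=\sum_{i=1}^na_is_if_{i;u'}^t$. In particular, the $F$-invariant is additive over the factors of each argument.
\item[(iii)] A set of cluster variables is contained in a cluster if and only if the $F$-invariants of all its pairs vanish. The product $uu'$ is a cluster monomial if and only if $\FI{u}{u'}=0$.
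\end{itemize}
\end{theorem}

We call a set as in (iii) {\em compatible}. For $x=x_{i;t}$, the {\em $f$-compatibility degree} of \cite{FG24} is $\fd{x}{z}=f_{i;z}^t$. By (ii) and (iii), a cluster variable $z$ satisfies
\begin{equation}\label{eqn:initial}
F_z^t=1\quad\Longleftrightarrow\quad z\in[\bx_t].
\end{equation}
The $F$-polynomial of a cluster monomial is the product of those of its factors. So \eqref{eqn:initial} shows that the factorization of a cluster monomial $u$ into compatible cluster variables and frozen variables is unique. In particular, $\supp(u)$ is well defined, and $u$ is a monomial in $\bx_t$ exactly when $\supp(u)\subseteq[\bx_t]$.

\subsection{Enough $g$-pairs and the opposite structure}

\begin{theorem}[{\cite[Theorem 8]{CL20}}]\label{thm:gpair}
Let $t_0\in\mathbb T_n$, let $J\subseteq[1,n]$, and let $v$ be a cluster monomial. There are a vertex $t$, joined to $t_0$ by edges with labels in $J$, and a cluster monomial $w$ in the variables $x_{j;t}$, $j\in J$, such that $g_{j;v}^{t_0}=g_{j;w}^{t_0}$ for all $j\in J$.
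\end{theorem}

\begin{remark}\label{rmk:opposite}
The seeds $(\bx_t,-\widetilde B_t,-\Lambda_t)$ form a $\mathsf\Lambda$-cluster algebra with the same clusters and the same $S$. We call it the {\em opposite structure}. Its Poisson bracket is the negative of the given one. Its $\hat y$-variables are the inverses of the given ones, so its $F$-polynomials are $\by^{\bff_u^t}F_u^t(y_1^{-1},\ldots,y_n^{-1})$. The $f$-vectors are unchanged, and by Theorem \ref{thm:cao} (ii) so is the $F$-invariant.
\end{remark}

\begin{remark}\label{rmk:coef}
Every skew-symmetrizable matrix $B$ with skew-symmetrizer $S$ is the principal part of a seed as above. One can take
\[\widetilde B=\begin{bmatrix}B\\I_n\end{bmatrix},\qquad\Lambda=\begin{bmatrix}{\bf0}&-S\\S&-SB\end{bmatrix}.\]
Whether $x_{i;t}=x_{j;t'}$ does not depend on the coefficients (\cite{CL20}; see \cite[Section 2]{FG24}). Neither do the $F$-polynomials and the vectors $\bh_z^t$ of cluster variables. Hence statements about clusters, mutations and $F$-invariants pass to arbitrary coefficients.
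\end{remark}

\section{Weights and monomials of $F$-polynomials}\label{sec:F}

Let $u$ be a cluster monomial, and let $t,t',k,\varepsilon$ be as in Theorem \ref{thm:canonical} (ii). We drop the indices $u$ and $t$, and mark the data at $t'$ by a prime. Since $s_jb_{jk}=-s_kb_{kj}$, we have
\begin{equation}\label{eqn:h}
h_k'=-h_k,\qquad h_j'=h_j+[\varepsilon b_{kj}]_+h_k\quad(j\neq k).
\end{equation}
The mutation rule for $\hat y$-variables \cite[Proposition 3.9]{FZ07} can be written as
\begin{equation}\label{eqn:y}
\hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[\varepsilon b_{kj}]_+}(1+\hat y_k^\varepsilon)^{-b_{kj}}\quad(j\neq k).
\end{equation}
By \eqref{eqn:exchange}, $x_k'=x_k^{-1}(1+\hat y_k^\varepsilon)\prod_jx_j^{[-\varepsilon b_{jk}]_+}$. Thus $(\bx')^{\bg'}=\bx^\bg(1+\hat y_k^\varepsilon)^{-g_k}$, and we obtain the familiar rule
\begin{equation}\label{eqn:Fmut}
F(\widehat\by)=(1+\hat y_k^\varepsilon)^{-g_k}F'(\widehat\by').
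\end{equation}

\begin{lemma}\label{lem:weight}
Let $z$ be a cluster variable. The greatest common divisor $s_z$ of the components of $\bh_z^t$ does not depend on $t$, and $s_z=s_i$ whenever $z=x_{i;t}$. For any cluster variable $x$, the number $\FI{x}{z}$ is a multiple of both $s_x$ and $s_z$.
\end{lemma}
\begin{proof}
The transformation \eqref{eqn:h} is invertible over $\mathbb Z$, so it preserves the greatest common divisor. If $z=x_{i;t}$, then $\bh_z^t=s_i{\bf e}_i$. The last claim follows from Theorem \ref{thm:cao} (ii) and symmetry.
\end{proof}

Part (i) of the next lemma refines \cite[Corollary 3.13]{Cao23}. Part (ii) is a strict form of the identity $\FI{u}{u}=0$. For quivers with potentials, an inequality of this kind is used to prove the proper Laurent monomial property \cite{CIL12}.

\begin{lemma}\label{lem:monomials}
Let $u$ be a cluster monomial and $t$ a vertex, and write $F,\bg,\bh,\bff$ for the data of $u$ at $t$.
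\begin{itemize}
\item[(i)] Setting $y_j=0$ for all $j\neq k$ in $F$ gives $(1+y_k)^{[-g_k]_+}$. In particular, $-g_k\leq f_k$.
\item[(ii)] Every non-constant monomial $\by^\bv$ of $F$ satisfies $\bv^T\bh<0$.
\item[(iii)] If $u$ is a cluster variable and $F$ has exactly two monomials, then $F=1+y_k$ and $u=x'_{k;t}$ for some $k$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $t'$ be the neighbor of $t$ in direction $k$. Let $P(y_k)$ and $P'(y_k)$ be the specializations of $F$ and $F'$. Suppose first that $g_k\leq0$. By \eqref{eqn:y} and \eqref{eqn:Fmut},
\[P'(y_k^{-1})=P(y_k)(1+y_k)^{g_k}.\]
The left side is a polynomial in $y_k^{-1}$ with constant term $1$, and the right side is regular at $y_k=0$. So $P'=1$ and $P=(1+y_k)^{-g_k}$. If $g_k>0$, then $g_k'<0$, and the same argument with $t$ and $t'$ interchanged gives $P=1$.

(ii) The claim is vacuous at a vertex where $u$ is a monomial. So we assume it at $t'$ and prove it at an adjacent vertex $t$. For a non-zero polynomial $Q$, put $\nu(Q(\widehat\by))=Q[\bh]$. Extend $\nu$ to $\mathbb Q(\widehat\by)$ by $\nu(p/q)=\nu(p)-\nu(q)$ and $\nu(0)=-\infty$. This is a weighted degree, so $\nu(pq)=\nu(p)+\nu(q)$ and $\nu(p+q)\leq\max\{\nu(p),\nu(q)\}$. Hence
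\[\Gamma=\{p\in\mathbb Q(\widehat\by)\mid\nu(p-1)<0\}\]
is a multiplicative group. We have to show that $F(\widehat\by)\in\Gamma$.

Since $\nu(\hat y_k^\varepsilon)=\varepsilon h_k\leq0$, we have $\nu(1+\hat y_k^\varepsilon)=0$. Comparing \eqref{eqn:y} with \eqref{eqn:h} gives $\nu(\hat y_j')=h_j'$ for all $j$. The claim at $t'$ therefore gives $F'(\widehat\by')\in\Gamma$. The factor $(1+\hat y_k^\varepsilon)^{-g_k}$ also lies in $\Gamma$: it equals $1$ if $g_k=0$, and otherwise $\nu(\hat y_k^\varepsilon)<0$. Now apply \eqref{eqn:Fmut}.

(iii) By (ii), $g_k<0$ for some $k\in[1,n]$. By (i), $g_k=-1$ and $F=1+y_k$. Then \eqref{eqn:Fmut} gives $F'=1$ at the neighbor $t'$ in direction $k$. By \eqref{eqn:initial}, $u\in[\bx_{t'}]\setminus[\bx_t]=\{x'_{k;t}\}$.
\end{proof}

\section{Extremal parts and the reduction inequality}\label{sec:reduction}

\subsection{Extremal parts of a cluster monomial}
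Fix a compatible set $U$ and a cluster monomial $v$. Define derivations of $\mathbb F$ by
\[\partial_x(p)=\frac{\{p,x\}}{s_x\,x},\qquad\partial_U=\sum_{x\in U}\partial_x.\]
For a vertex $t$ with $U\subseteq[\bx_t]$, we always write
\[I=\{i\in[1,n]\mid x_{i;t}\in U\},\qquad J=[1,n]\setminus I.\]
Every Laurent monomial in $\bx_t$ is an eigenvector of $\partial_U$. By \eqref{eqn:poisson}, the term $\bx_t^{\bg_v^t}\widehat\by_t^{\bv}$ has eigenvalue $\lambda+\sum_{i\in I}v_i$, where $\lambda\in\mathbb Q$ does not depend on $\bv$. So $v$ is a finite sum of eigenvectors with distinct eigenvalues. Such a decomposition is unique, and it does not refer to $t$.

\begin{definition}[Extremal parts]
The {\em lowest part} $v_-$ and the {\em highest part} $v_+$ of $v$ with respect to $U$ are its components with the smallest and the largest eigenvalue.
\end{definition}

By Theorem \ref{thm:canonical} (i), at any vertex $t$ with $U\subseteq[\bx_t]$, the part $v_-$ collects the monomials of $F_v^t$ that involve no $y_i$, $i\in I$. The part $v_+$ collects those divisible by $\prod_{i\in I}y_i^{f_{i;v}^t}$. Since $\partial_U$ is a derivation, $(vv')_\pm=v_\pm v'_\pm$ whenever $vv'$ is a cluster monomial. Passing to the opposite structure changes the sign of $\partial_U$, and so interchanges $v_-$ and $v_+$.

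\begin{definition}[Adapted vertex]
A vertex $t$ is {\em adapted} to $(U,v)$ if $U\subseteq[\bx_t]$ and $g_{j;v}^t\geq0$ for all $j\in J$.
\end{definition}

\begin{proposition}\label{pro:extremal}
The following statements hold.
\begin{itemize}
\item[(i)] Adapted vertices exist.
\item[(ii)] A vertex $t$ with $U\subseteq[\bx_t]$ is adapted if and only if $v_-$ is a Laurent monomial in $\bx_t$. In this case $v_-=\bx_t^{\bg_v^t}$.
\item[(iii)] For each sign, there is a unique cluster monomial $\bar v_\pm$ with no factor that is frozen or in $U$, such that $U\cup\supp(\bar v_\pm)$ is compatible and $v_\pm/\bar v_\pm$ is a Laurent monomial in $U$ and the frozen variables.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Start at $t_0$ with $U\subseteq[\bx_{t_0}]$, and take $t$ and $w$ from Theorem \ref{thm:gpair}. Then $U\subseteq[\bx_t]$. For $k\in J$, the rule in Theorem \ref{thm:canonical} (ii) expresses the $J$-components of $\bg'$ through the $J$-components of $\bg$. Hence $g_{j;v}^t=g_{j;w}^t\geq0$ for all $j\in J$.

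(ii) Suppose that $t$ is adapted. A monomial $\by^\bv$ in the variables $y_j$, $j\in J$, has $\bv^T\bh_v^t\geq0$. By Lemma \ref{lem:monomials} (ii), it occurs in $F_v^t$ only if $\bv=0$. So $v_-=\bx_t^{\bg_v^t}$. Conversely, if $g_{j;v}^t<0$ for some $j\in J$, then $y_j$ occurs in $F_v^t$ by Lemma \ref{lem:monomials} (i), and $v_-$ has at least two terms.

(iii) At an adapted vertex, take $\bar v_-=\prod_{j\in J}x_{j;t}^{g_{j;v}^t}$. The same construction in the opposite structure gives $\bar v_+$. For uniqueness, multiply $v_\pm$ by a high power of $\prod_{x\in U}x$. The result is a cluster monomial, and its factorization is unique.
\end{proof}

\subsection{The reduction inequality}

\begin{theorem}\label{thm:reduction}
Let $a_z$ be the exponent of $z\in\supp(v)$ in $v$, and let $V$ be the set of $z\in\supp(v)$ that are incompatible with some element of $U$. Then
\[\FI{\bar v_-}{\bar v_+}\ \leq\ \sum_{x\in U}\frac{\FI{x}{v}^2}{s_x}-\sum_{z\in V}s_za_z^2 .\]
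\end{theorem}
\begin{proof}
We work at an adapted vertex $t$, and write $\bg,\bh,\bff$ for the data of $v$. Let $P\in\mathbb Z[y_j\mid j\in J]$ be the coefficient of $\prod_{i\in I}y_i^{f_i}$ in $F_v^t$. Up to Laurent monomials in $\bx_t$, the element $v_+$ equals both $P(\widehat\by_t)$ and $F_{\bar v_+}^t(\widehat\by_t)$. Distinct monomials in $\widehat\by_t$ are distinct Laurent monomials in $\bx_t$, and $F_{\bar v_+}^t$ has constant term $1$. Therefore
\begin{equation}\label{eqn:P}
P=\by^{\bf p}F_{\bar v_+}^t\quad\text{for some monomial }\by^{\bf p}\text{ of }P.
\end{equation}
In particular, $f_{j;\bar v_+}^t\leq f_j$ for $j\in J$. Recall that $\bar v_-=\prod_{j\in J}x_{j;t}^{g_j}$ with $g_j\geq0$. By Theorem \ref{thm:cao} (ii) and the inequality $-g_i\leq f_i$ of Lemma \ref{lem:monomials} (i),
\[\FI{\bar v_-}{\bar v_+}\leq\sum_{j\in J}s_jg_jf_j=\bff^T\bh+\sum_{i\in I}s_i(-g_i)f_i\leq\bff^T\bh+\sum_{i\in I}s_if_i^2.\]
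The last sum equals $\sum_{x\in U}\FI{x}{v}^2/s_x$. It remains to bound
\[\bff^T\bh=\sum_{z,z'\in\supp(v)}a_za_{z'}\,(\bff_z^t)^T\bh_{z'}^t.\]
Every term is non-positive, because Theorem \ref{thm:canonical} (i) and \eqref{eqn:F} give
\[(\bff_z^t)^T\bh_{z'}^t\leq F_z^t[\bh_{z'}^t]\leq\FI{z}{z'}=0.\]
If $z\in V$, then $\bff_z^t\neq0$, so $(\bff_z^t)^T\bh_z^t<0$ by Lemma \ref{lem:monomials} (ii). This integer is a multiple of $s_z$ by Lemma \ref{lem:weight}, so it is at most $-s_z$. Hence $\bff^T\bh\leq-\sum_{z\in V}s_za_z^2$.
\end{proof}

The next example shows that equality occurs with arbitrarily large $F$-invariant.

\begin{example}\label{ex:rank2}
For $b,c\geq1$, take $\widetilde B=\begin{bmatrix}0&b\\-c&0\end{bmatrix}$ and $\Lambda=\begin{bmatrix}0&1\\-1&0\end{bmatrix}$. Then $S=diag(c,b)$, $\hat y_1=x_2^{-c}$ and $\hat y_2=x_1^b$. Mutating in direction $1$ and then in direction $2$ produces
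\[z=x_1^{-b}x_2^{bc-1}\big((1+\hat y_1)^b+\hat y_1^b\hat y_2\big).\]
Thus $s_z=b$ and $\FI{x_1}{z}=N(x_1,z)=bc$. For $U=\{x_1\}$, we find $\bar z_-=x_2^{bc-1}$ and $\bar z_+=(1+x_1^b)/x_2=x_2'$. Both sides of the inequality equal $b(bc-1)$.
\end{example}

\subsection{The case of one variable}

\begin{lemma}\label{lem:one}
Let $U=\{x\}$, and suppose that $\FI{x}{v}\neq0$.
\begin{itemize}
\item[(i)] If $v$ is a sum of at most two eigenvectors of $\partial_x$, then $\FI{x}{v}=s_x$.
\item[(ii)] If $\FI{x}{v}=s_x$, then at every adapted vertex $t$, say with $x=x_{k;t}$, we have $g_{k;v}^t=-1$ and $F_v^t=1+y_kF_{\bar v_+}^t$.
\end{itemize}
\end{lemma}
\begin{proof}
Work at an adapted vertex with $x=x_{k;t}$. Since $f_k>0$, we have $F_v^t\neq1$. By Lemma \ref{lem:monomials} (ii), $g_i<0$ for some $i\in[1,n]$, and necessarily $i=k$. By Lemma \ref{lem:monomials} (i), the monomial $y_k$ occurs in $F_v^t$.

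(i) The degrees $0$, $1$ and $f_k$ in $y_k$ all occur in $F_v^t$, and distinct degrees give distinct eigenvalues. So $f_k=1$.

(ii) Here $0<-g_k\leq f_k=1$. By Proposition \ref{pro:extremal} (ii), $F_v^t=1+y_kP$ with $P$ as in \eqref{eqn:P}. Since $P$ has a non-zero constant term, ${\bf p}=0$.
\end{proof}

\begin{proposition}\label{pro:twoterms}
Let $x$ be a cluster variable and $v$ a cluster monomial. Then $\FI{x}{v}=s_x$ if and only if $xv=w_-+w_+$ for two cluster monomials $w_\pm$ with $\FI{x}{w_\pm}=0$.
\end{proposition}
\begin{proof}
``$\Longrightarrow$'': Take $U=\{x\}$. Only two eigenvalues occur, so $v=v_-+v_+$. By Lemma \ref{lem:one} (ii) and Proposition \ref{pro:extremal} (ii), $xv_-$ is a cluster monomial in an adapted cluster, which contains $x$. In the opposite structure, the same argument applies to $xv_+$.

``$\Longleftarrow$'': By positivity of Laurent expansions, a cluster monomial is not a sum of two cluster monomials. So $\FI{x}{v}\neq0$ by Theorem \ref{thm:cao} (iii). Each $w_\pm/x$ is a Laurent monomial in a cluster containing $x$, and hence an eigenvector of $\partial_x$. Now apply Lemma \ref{lem:one} (i).
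\end{proof}

\section{Commuting mutations and exchangeability}\label{sec:main}

\subsection{The lower bound and its equality case}
Recall $\inc(u,u')$ and $\omega(u,u')$ from the introduction.

\begin{theorem}\label{thm:main}
Any two cluster monomials satisfy $\FI{u}{u'}\geq\omega(u,u')$. Equality holds if and only if there are $t\in\mathbb T_n$ and $K\subseteq[1,n]$, with $b_{kl;t}=0$ for all $k,l\in K$, such that
\begin{equation}\label{eqn:form}
u=u_0\prod_{k\in K}x_{k;t},\qquad u'=u_0'\prod_{k\in K}x'_{k;t},
\end{equation}
where $u_0,u_0'$ are cluster monomials in the variables $x_{j;t}$, $j\in[1,m]\setminus K$. In this case $\inc(u,u')=\{x_{k;t}\mid k\in K\}$, $d(u,u')=|K|$, and $uu'$ is a sum of $2^{|K|}$ distinct cluster monomials in $\bx_t$.
\end{theorem}
\begin{proof}
Let $a_x$ and $a_z'$ be the exponents in $u$ and $u'$. Let $E$ be the set of incompatible pairs $(x,z)\in\supp(u)\times\supp(u')$. For such a pair, $\FI{x}{z}\geq\max\{s_x,s_z\}$ by Lemma \ref{lem:weight}. Hence
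\[2\FI{u}{u'}=\sum_{(x,z)\in E}2a_xa_z'\FI{x}{z}\geq\sum_{(x,z)\in E}(s_x+s_z)\geq2\omega(u,u').\]
Equality holds throughout if and only if the following two conditions hold.
\begin{itemize}
\item[(e1)] Each $(x,z)\in E$ has $a_x=a_z'=1$ and $\FI{x}{z}=s_x=s_z$.
\item[(e2)] No two pairs in $E$ have a common entry.
\end{itemize}

``$\Longrightarrow$'': Assume (e1) and (e2). Apply Theorem \ref{thm:reduction} to $U=\supp(u)$ and $v=u'$. Its right-hand side is $\sum_{(x,z)\in E}(s_x-s_z)=0$, so $\FI{\bar v_-}{\bar v_+}=0$. By Proposition \ref{pro:extremal} (iii) and Theorem \ref{thm:cao} (iii), there is a vertex $t$ with
\[U\cup\supp(\bar v_-)\cup\supp(\bar v_+)\subseteq[\bx_t].\]
Both $v_-$ and $v_+$ are then Laurent monomials in $\bx_t$. Up to a frozen factor, $v_\pm$ is the product of the Laurent polynomials $(z_\pm)^{a_z'}$, $z\in\supp(u')$. So each $z_\pm$ consists of a single term.

Let $z\in\supp(u')$. If $z$ occurs in no pair of $E$, then $f_{i;z}^t=0$ for all $i\in I$. So $z=z_-$ and $F_z^t=1$, which gives $z\in[\bx_t]$. Otherwise $(x_{k;t},z)\in E$ for a unique $k\in I$. Then $f_{k;z}^t=1$, and $f_{i;z}^t=0$ for the other $i\in I$. So $z=z_-+z_+$, and $F_z^t$ has exactly two monomials. Since $F_z^t$ involves $y_k$, Lemma \ref{lem:monomials} (iii) gives $z=x'_{k;t}$.

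Let $K$ be the set of indices $k$ obtained in this way. By \eqref{eqn:exchange}, the variable $x'_{k;t}$ has $F$-polynomial $1+y_k$ at $t$, and the $l$th component of its $g$-vector is $[-b_{lk;t}]_+$ for $l\neq k$. For distinct $k,l\in K$, formula \eqref{eqn:F} gives
\[0=\FI{x'_{k;t}}{x'_{l;t}}=s_k[-b_{kl;t}]_++s_l[-b_{lk;t}]_+=s_k|b_{kl;t}|.\]
The remaining factors of $u'$ lie in $[\bx_t]$ and are compatible with every $x'_{k;t}$, $k\in K$. So their indices are not in $K$. Together with (e1), this proves \eqref{eqn:form}.

``$\Longleftarrow$'': Assume \eqref{eqn:form}. We have $\FI{x_{i;t}}{x'_{k;t}}=\delta_{ik}s_k$, and $x'_{k;t}$ has weight $s_k$. Hence $E=\{(x_{k;t},x'_{k;t})\mid k\in K\}$, and (e1) and (e2) hold.

It remains to prove the last assertions. Since $b_{kl;t}=0$ on $K$, a mutation in direction $l\in K$ does not change the exchange relations in the other directions of $K$. Mutating once in each direction of $K$ therefore leads to a cluster in which $u'$ is a monomial. So $d(u,u')\leq|K|$. Conversely, any sequence of mutations from $u$ to $u'$ must remove all the $x_{k;t}$, $k\in K$, and a mutation removes only one variable. Finally, $uu'$ is $u_0u_0'$ times a product of $|K|$ exchange binomials. The $2^{|K|}$ terms are distinct because the columns of $\widetilde B_t$ are linearly independent.
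\end{proof}

\subsection{The exchangeability conjecture}

\begin{theorem}\label{thm:exchange}
For two cluster variables $x,z$, the following are equivalent.
\begin{itemize}
\item[(a)] There are $t$ and $k$ with $x=x_{k;t}$ and $z=x'_{k;t}$.
\item[(b)] $\FI{x}{z}=s_x=s_z$, that is, $\fd{x}{z}=\fd{z}{x}=1$.
\item[(c)] $xz$ is a sum of two cluster monomials in one cluster.
\item[(d)] $x$ and $z$ are not log-canonical, but for some $c\in\mathbb Q$ the element $\{x,z\}-cxz$ is log-canonical with both of them.
\end{itemize}
\end{theorem}
\begin{proof}
``(b) $\Rightarrow$ (a)'': Here $\FI{x}{z}=\omega(x,z)\neq0$, so Theorem \ref{thm:main} applies with $|K|=1$.

``(a) $\Rightarrow$ (c)'': This is \eqref{eqn:exchange}.

``(c) $\Rightarrow$ (a)'': Let the cluster in (c) be $\bx_t$. Setting all its variables equal to $1$ gives $F_x^t(1,\ldots,1)F_z^t(1,\ldots,1)=2$. By symmetry, we may assume that $F_x^t=1$. Then $x=x_{k;t}$ for some $k$, and $F_z^t$ has exactly two monomials. By Lemma \ref{lem:monomials} (iii), $z=x'_{l;t}$ for some $l$. If $l\neq k$, the expansion of $xz$ in $\bx_t$ contains a negative power of $x_{l;t}$, contrary to (c).

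``(a) $\Rightarrow$ (d)'': Since $F_z^t=1+y_k$, the variable $z$ is not an eigenvector of $\partial_x$. So $x$ and $z$ are not log-canonical. Write the exchange relation as $xz=M_1+M_2$, and let $\{x,M_i\}=c_ixM_i$. Then $\{x,z\}=x^{-1}\{x,xz\}=c_1M_1+c_2M_2$, so
\[\{x,z\}-c_1xz=(c_2-c_1)M_2.\]
The monomial $M_2$ involves only variables common to the two adjacent clusters. It is therefore log-canonical with both $x$ and $z$.

``(d) $\Rightarrow$ (b)'': Compatible variables are log-canonical, so $\FI{x}{z}\neq0$. We have $\{x,z\}-cxz=-x(s_x\partial_x+c)z$ and $\partial_xx=0$. By (d), there is $\lambda\in\mathbb Q$ with $(\partial_x-\lambda)(s_x\partial_x+c)z=0$. So at most two eigenvalues occur in $z$, and Lemma \ref{lem:one} (i) gives $\FI{x}{z}=s_x$. By symmetry, $\FI{x}{z}=s_z$.
\end{proof}

\begin{corollary}\label{cor:symmetric}
Suppose that $S=sI_n$. Two cluster monomials satisfy $\FI{u}{u'}=s$ if and only if they have the form \eqref{eqn:form} with $|K|=1$.
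\end{corollary}
\begin{proof}
If $\FI{u}{u'}=s$, then $\inc(u,u')$ and $\inc(u',u)$ are non-empty, so $\omega(u,u')\geq s$. Thus equality holds in Theorem \ref{thm:main}. Finally, \eqref{eqn:form} gives $\FI{u}{u'}=s|K|$.
\end{proof}

\begin{remark}
For $S=I_n$, the $F$-invariant of two cluster monomials is the $E$-invariant of the corresponding decorated representations \cite[Theorem 6.11]{Cao23}. In a $\mathsf\Lambda$-monoidal categorification, it is twice the $\mathfrak d$-invariant of the corresponding simple objects \cite[Theorem 5.16]{Cao23}. So Corollary \ref{cor:symmetric} describes all reachable pairs with $E^{\rm sym}=1$ and, for $S=2I_n$, all reachable pairs with $\mathfrak d=1$. The cluster that realizes the exchange is always reachable. This complements the categorical criteria of \cite{FG24,Sak26}.
\end{remark}

\section{Mutation distance}\label{sec:distance}

\subsection{Small values of the $F$-invariant}

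\begin{theorem}\label{thm:distance}
The following statements hold.
\begin{itemize}
\item[(i)] Two cluster monomials have $d(u,u')=1$ if and only if exactly one pair $(x,z)\in\supp(u)\times\supp(u')$ is incompatible, and this pair has $N(x,z)=1$.
\item[(ii)] If two cluster variables satisfy $N(x,z)\leq2$, then $d(x,z)=N(x,z)$. If $N(x,z)=2$, they belong to a common subpattern of rank $2$ and type $B_2$.
\item[(iii)] For every integer $N\geq3$, there is a pair with $N(x,z)=N$ and $d(x,z)=2$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Both conditions depend only on the supports, so we may assume that all exponents are $1$. The ``if'' part is then the case $|K|=1$ of Theorem \ref{thm:main}. Conversely, suppose that $d(u,u')=1$, realized by a mutation of $\bx_t$ in direction $k$. The only pair that can be incompatible is $(x_{k;t},x'_{k;t})$, which has $N=1$. It must occur because $d(u,u')\neq0$.

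(ii) By Theorem \ref{thm:cao} (iii) and part (i), $d(x,z)=0$ exactly when $N(x,z)=0$, and $d(x,z)=1$ exactly when $N(x,z)=1$. Let $N(x,z)=2$. It suffices to reach $z$ from a cluster containing $x$ by two mutations. Interchanging $x$ and $z$ if necessary, we have $\FI{x}{z}=s_x=2s_z$. Take $U=\{x\}$.

At any adapted vertex, with $x=x_{k;t}$, Lemma \ref{lem:one} (ii) gives $F_z^t=1+y_kF_{\bar z_+}^t$. Write $\bg,\bff$ for the data of $z$. By Theorems \ref{thm:cao} (ii) and \ref{thm:reduction},
\[\sum_{j\in[1,n]\setminus\{k\}}s_jg_jf_j=\FI{\bar z_-}{\bar z_+}\leq s_x-s_z=s_z.\]
This number is not zero. Otherwise some cluster would contain $x$ and the supports of $\bar z_-$ and $\bar z_+$. That vertex would be adapted with $F_z^t=1+y_k$, so $z$ would be exchangeable with $x$, contrary to $s_x\neq s_z$.

By Lemma \ref{lem:weight}, the non-negative integers $s_jg_j$ and $s_jf_j=\FI{x_{j;t}}{z}$ are multiples of $s_z$. So exactly one summand is non-zero, and it has $g_j=f_j=1$ and $s_j=s_z$. This means that $\FI{\bar z_-}{\bar z_+}=s_z$ and that $\inc(\bar z_-,\bar z_+)$ consists of one variable, of weight $s_z$. In the opposite structure, the same argument shows that $\inc(\bar z_+,\bar z_-)$ also consists of one variable of weight $s_z$.

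Therefore the cluster monomials $x\bar z_-$ and $x\bar z_+$ attain equality in Theorem \ref{thm:main}, with $|K|=1$. Let $t$ and $K=\{j\}$ be given by that theorem, and let $x=x_{k;t}$. This new vertex $t$ is adapted by Proposition \ref{pro:extremal} (ii), and $F_{\bar z_+}^t=1+y_j$. So at $t$ we have
\[F_z^t=1+y_k+y_ky_j,\qquad g_k=-1,\qquad g_j=1,\qquad s_k=2s_j.\]
Put $b=b_{kj;t}$, so that $b_{jk;t}=-2b$. Let $t'$ be the neighbor of $t$ in direction $k$. By \eqref{eqn:Fmut} and \eqref{eqn:y},
\[F_z^{t'}(\widehat\by')=1+\frac{\hat y_k\hat y_j}{1+\hat y_k}=1+\hat y_j'\,\hat y_k^{1-[b]_+}(1+\hat y_k)^{b-1}.\]
This is a polynomial in $\hat y_j'$ and $\hat y_k'=\hat y_k^{-1}$. Hence $b\geq1$ and $F_z^{t'}=1+y_j(1+y_k)^{b-1}$. Lemma \ref{lem:monomials} (i) gives $g_{j;z}^{t'}=-1$, while Theorem \ref{thm:canonical} (ii) gives $g_{j;z}^{t'}=1-2b$. So $b=1$ and $F_z^{t'}=1+y_j$. By Lemma \ref{lem:monomials} (iii), $z=x'_{j;t'}$. Since $b_{kj;t}b_{jk;t}=-2$, the directions $k,j$ span a subpattern of type $B_2$.

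(iii) Take $b=1$ and $c=N$ in Example \ref{ex:rank2}. Then $d(x_1,z)\leq2$, and the values $0$ and $1$ are excluded as in (ii).
\end{proof}

\subsection{Larger values do not bound the distance}
We use the following facts about a surface of genus $g$ with one boundary component, four marked points on the boundary, and no punctures. It defines a skew-symmetric cluster algebra of rank $6g+1$, whose cluster variables correspond to the arcs and whose clusters correspond to the triangulations \cite{FST08,FT18}. The $f$-compatibility degree of two cluster variables is the minimal number of crossings of their arcs \cite{Yur19}.

\begin{proposition}\label{pro:unbounded}
Let $r\geq2$ and $p\geq1$. There are cluster variables $x,z$ in a skew-symmetric cluster algebra with $\fd{x}{z}=\fd{z}{x}=r$ and $d(x,z)\geq6p(r-1)+1$.
\end{proposition}
\begin{proof}
Take a square with its corners marked. Draw two curves $\alpha,\beta$ as graphs of functions, running from the two left corners to the two right corners and crossing transversally exactly $r$ times. They cut the square into $r-1$ bigons and four discs, and each of these four discs contains one side of the square. Attach $p$ handles inside each bigon. The resulting surface has genus $g=p(r-1)$.

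The curves have no common endpoint and no longer bound a bigon. So they are arcs in minimal position, and the corresponding cluster variables $x,z$ have both degrees equal to $r$.

An arc compatible with both $\alpha$ and $\beta$ can be drawn disjoint from both, away from its endpoints. It then lies in a complementary region that touches a marked point, that is, in one of the four discs. The only marked points of such a disc are the two ends of a side. So the curve is contractible or isotopic to that side, and it is not an arc. Hence no cluster variable is compatible with both $x$ and $z$.

It follows that every cluster containing $x$ is disjoint from every cluster containing $z$. At least $6g+1$ mutations are needed to pass between them.
\end{proof}

\end{document}
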